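\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mh}{\widehat{M}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nz}[1]{{#1}^{\sqcup0}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
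\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Direct limits of refinement monoids]{Direct limits of finitely generated refinement monoids and their realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20M14, 16E50; Secondary 06F05, 19K14, 46L35}
\keywords{Refinement monoid, tame monoid, direct limit, non-stable K-theory, Cuntz algebra, graph algebra, von Neumann regular ring}

\begin{abstract}
We prove that a refinement monoid is tame, that is, a direct limit of finitely generated refinement monoids, exactly when it satisfies three elementary conditions: it is unperforated, it is pseudo-cancellative, and $2a\le a+b$ implies $a\le e+b$ for some idempotent $e\le a$. This solves a problem of Ara and Goodearl. Restricting the building blocks, we obtain a common extension of the Effros--Handelman--Shen theorem and of the Goodearl--Pardo--Wehrung description of the monoids of Cuntz limits, and we determine the monoids $V(A)$ for inductive limits $A$ of graph C*-algebras of real rank zero. Finally, we show that every countable tame conical refinement monoid is $V(R)$ for a von Neumann regular algebra $R$ over any prescribed field.
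\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to prove a direct limit theorem for abelian monoids and to apply it to the non-stable K-theory of C*-algebras and rings. The invariant in question is the monoid $V(A)$ of equivalence classes of projections, or idempotents, in the matrix algebras over $A$. It commutes with inductive limits. Hence a description of its range on the limits of a given family of algebras starts from a description of the direct limits of a family of monoids.

For AF algebras the building block is $\ZZ^+$. The limits of its finite direct sums are the conical, cancellative, unperforated refinement monoids, by Grillet \cite{Gr} and Effros, Handelman, and Shen \cite{EHS}. For the inductive limits of Cuntz algebras studied by R\o rdam \cite{Ro}, the blocks are the monoids $(\ZZ/n\ZZ)\sqcup\{0\}$. Goodearl, Pardo, and Wehrung \cite[Theorem 6.4]{GPW} characterized the resulting limits, and Pardo and Wehrung \cite{PW} added the block $\ZZ\sqcup\{0\}$. All these blocks are finitely generated refinement monoids. Ara and Goodearl \cite{AG} call a direct limit of arbitrary finitely generated refinement monoids \emph{tame}, and the first of their open problems is the general form of the question:
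\begin{quote}\em
Describe the tame refinement monoids by axioms.
\end{quote}
Conical refinement monoids were known to be tame when they are regular \cite{PWu} or primely generated \cite{AP1}, and several necessary conditions are collected in \cite{AG}. We show in Theorem~\ref{T:Main} that tameness is equivalent to the following three conditions.
\begin{itemize}
\item[(U)] If $na\le nb$ for some $n\in\NN$, then $a\le b$.
\item[(P)] If $a+c\le b+c$, then $a\le b+d$ for some $d$ with $d+c\le c$.
\item[(I)] If $2a\le a+b$, then $a\le e+b$ for some idempotent $e\le a$.
\end{itemize}
The first two, \emph{unperforation} and \emph{pseudo-cancellation}, are among the known necessary conditions. The third does not follow from them (Example~\ref{E:wild}).

From this we deduce theorems for smaller families of blocks. Theorem~\ref{T:Cyclic} allows $\ZZ^+$ and the monoids $(\ZZ/n\ZZ)\sqcup\{0\}$ together, and so contains the theorems of \cite{EHS,Gr} and \cite{GPW}; both are used in its proof. Theorem~\ref{T:Graph} allows the monoids of all graph C*-algebras of real rank zero. The corresponding ranges of $V$ are determined in Section~\ref{S:Cstar}.

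The last section concerns Goodearl's realization problem, which asks which conical refinement monoids are of the form $V(R)$ for von Neumann regular rings $R$. Ara and Brustenga \cite{AB} realized the graph monoids. Ara, Bosa, and Pardo \cite{ABP} realized the finitely generated monoids, and proposed the countable tame ones as the next case. Recently Ara, Bosa, Cantier, Pardo, and Vilalta \cite{ABCPV} realized the countable super adaptable monoids. These are primely generated, and they are the limits along a restricted type of connecting map. We lift arbitrary connecting maps, and so realize \emph{all} countable tame conical refinement monoids (Theorem~\ref{T:Real}). The problem for monoids that are not tame remains open.

\section{Background}

\subsection*{Monoids}
Monoids are abelian and additive. We write $x\le y$ if $x+z=y$ for some $z$. A monoid $M$ is \emph{conical} if $x\le0$ forces $x=0$. It is a \emph{refinement monoid} if, whenever $x_1+x_2=y_1+y_2$, there are $z_{ij}$ with $x_i=z_{i1}+z_{i2}$ and $y_j=z_{1j}+z_{2j}$. In that case $x\le y_1+y_2$ implies $x=x_1+x_2$ with $x_i\le y_i$ (\emph{Riesz decomposition}). Adjoining a new zero to $M$ gives the monoid $\nz{M}$. A \emph{word} is an element of a free abelian monoid, and the generators occurring in it are its \emph{letters}.

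If $e$ is idempotent ($2e=e$) and $e\le x$, then $x+e=x$. An element $x$ is \emph{regular} if $2x\le x$. In that case $x\le e\le x$ for some idempotent $e$: take $e=x+t$, where $2x+t=x$. It is \emph{strongly periodic} if $(m+1)x=x$ for some $m\in\NN$. A monoid has either property if all its elements do. For an idempotent $e$, the set $G_M[e]=\{x\mid e\le x\le e\}$ is a group.

An \emph{o-ideal} is a submonoid that is hereditary for $\le$, and $I(c)$ denotes the o-ideal generated by $c$. In a refinement monoid, sums of o-ideals are o-ideals, and intersection distributes over sums. For an o-ideal $J$, the quotient $M/J$ identifies $x$ and $y$ when $x+j=y+j'$ for some $j,j'\in J$; it is a conical refinement monoid. Refining the equation $x+j=y+j'$ shows that
\begin{equation}\label{Eq:cong}
\bar x=\bar y\text{ in }M/J\iff x=z+k\text{ and }y=z+k'\text{ with }z\in M,\ k,k'\in J.
\end{equation}

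\subsection*{Direct limits}
The following criterion is a restatement of \cite[Lemma 4.1 and Remark 4.3]{GPW}; see also \cite[Theorem 2.6]{AG}.

\begin{lemma}\label{L:Crit}
Let $\cB$ be a class of finitely generated monoids, closed under finite direct sums. Then $M$ is a direct limit of members of $\cB$ if and only if every homomorphism from a finitely generated monoid to $M$ factors through a member of $\cB$.
\end{lemma}

If $M$ is countable, a sequence suffices: at each step, factor the inclusion of the submonoid generated by the previous image and one more element.

Let $D$ be a conical, cancellative, unperforated refinement monoid. By \cite{EHS,Gr}, it is a direct limit of monoids $(\ZZ^+)^k$. So, given finitely many $y_j\in D$, the lemma provides finitely many $q_l\in D$ and $n_{jl}\in\ZZ^+$ such that
\begin{equation}\label{Eq:Shen}
y_j=\sum_l n_{jl}q_l,\qquad\text{and}\qquad
\sum_j\alpha_jy_j=\sum_j\beta_jy_j\ \Rightarrow\ \sum_j\alpha_jn_{jl}=\sum_j\beta_jn_{jl}
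\end{equation}
for all $l$ and all $\alpha_j,\beta_j\in\ZZ^+$.

\subsection*{Graph monoids}
Graphs are countable and directed, and each vertex emits finitely many edges. For a vertex $v$ that is not a sink, let $\br(v)$ be the word formed by the ranges of the edges leaving $v$. The monoid $M(E)$ of a graph $E$ is generated by the vertices, subject to the relations $v=\br(v)$. It is a conical unperforated refinement monoid, and $M(E)\cong V(C^*(E))$ naturally \cite{AMP}. The graph satisfies \emph{Condition} (K) if each vertex $v$ on a cycle has at least two first-return paths. Expanding $v$ along two such paths shows that $v$ is then regular in $M(E)$.

\section{Absorption}

We first collect consequences of (P) and (I), and prove that the three conditions are necessary. Write $a\ll c$ if $a+c\le c$, and put $\delta(c)=\{a\mid a\ll c\}$. This is an o-ideal whose elements lie below $c$, and $c\le d$ implies $\delta(c)\subseteq\delta(d)$.

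\begin{lemma}\label{L:delta}
Let $M$ be a refinement monoid satisfying \textup{(P)}.
\begin{itemize}
\item[(a)] $\delta(c+d)=\delta(c)+\delta(d)$. In particular, $\delta(y)\subseteq\delta(c)$ for $y\in I(c)$.
\item[(b)] $I(c)/\delta(c)$ is cancellative, and it is unperforated if $M$ is.
\item[(c)] If $M$ satisfies \textup{(I)} and $e\le x_1+\dots+x_k$ is idempotent, then $e=e_1+\dots+e_k$ for some idempotents $e_i\le x_i$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $x+c+d\le c+d$, two applications of (P) give $x\le u+v$ with $u\ll c$ and $v\ll d$. Now use Riesz decomposition.

(b) By (P) and (a), $\bar a+\bar y\le\bar b+\bar y$ implies $\bar a\le\bar b$ in the quotient. If $\bar a+\bar y=\bar b+\bar y$, we thus have $\bar b=\bar a+\bar t$ with $\bar t+\bar a+\bar y=\bar a+\bar y$. Hence $\bar t\le0$, and so $\bar t=0$. If $n\bar a\le n\bar b$, then $na\le n(b+j)$ for some $j\in\delta(c)$, which gives the second statement.

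(c) It suffices to treat $k=2$. Write $e=u_1+u_2$ with $u_i\le x_i$. As $2u_1\le e=u_1+u_2$, there is an idempotent $e_1$ with $e_1\le u_1\le e_1+u_2$. Then $e\in I(e_1+u_2)$ and $e\ll e$, so $e\le e_1+u_2$ by (a). Now $2u_2\le u_2+e_1$, so there is an idempotent $e_2$ with $e_2\le u_2\le e_2+e_1$. Thus $e\le e_1+e_2\le e$, and these two idempotents are equal.
\end{proof}

\begin{proposition}\label{P:Nec}
Every tame refinement monoid satisfies \textup{(U)}, \textup{(P)}, and \textup{(I)}.
\end{proposition}

\begin{proof}
For (U) and (P), see \cite[Theorem 2.3 and Remark 2.15(1)]{AG}, which rest on the work of Brookfield \cite{Br}. Since (I) passes to direct limits, we may assume that $M$ is finitely generated. It then has finitely many o-ideals.

Let $2a\le a+b$. By (P) and Riesz decomposition, $a\le a_1+b$ for some $a_1\ll a$. Suppose that $a_n\ll a\le a_n+b$. Then $a_n\ll a_n+b$, so Lemma~\ref{L:delta}(a) gives $a_n=a_{n+1}+s$ with $a_{n+1}\ll a_n$ and $s\ll b$. Again $a_{n+1}\ll a\le a_{n+1}+b$. The o-ideals $I(a_n)$ decrease, so $a_n\in I(a_{n+1})\subseteq\delta(a_n)$ for some $n$. This $a_n$ is regular, and an idempotent $e$ with $a_n\le e\le a_n$ is as required.
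\end{proof}

\begin{definition}
An \emph{absorption monoid} is a monoid $N$ presented by a set $X$ of generators and relations of the form $p=p+a$, with $p\in X$ and $a$ a word. We call it \emph{finitely presented} if this presentation is finite. For $p\in X$, let $\St(p)$ be the set of all words $a$ with $p+a=p$ in $N$, and let $\Lambda_p$ be the subgroup of $\ZZ^{(X)}$ generated by $\St(p)$.
\end{definition}

Presentations of this kind go back to Pierce \cite{Pi}, and they describe the free primes in \cite{ABP}. The next proof is the confluence argument of \cite[Section 4]{AMP}.

\begin{lemma}\label{L:Abs}
Let $N$ be an absorption monoid.
\begin{itemize}
\item[(a)] $N$ is a tame conical refinement monoid.
\item[(b)] Let $x=p_1+\dots+p_k$ with $p_j\in X$, and let $a$ be a word with $x+a=x$ in $N$. Then $a\in\sum_j\Lambda_{p_j}$, and each letter $q$ of $a$ satisfies $q\ll p_j$ for some $j$.
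\end{itemize}
\end{lemma}

\begin{proof}
A \emph{move} adds $a$ to a word containing $p$, where $p=p+a$ is a defining relation. Write $u\to v$ if $v$ is obtained from $u$ by finitely many moves. If $u\to u+b$ and $u\to u+c$, then both words lead to $u+b+c$. Hence two words are equal in $N$ exactly when they lead to a common word. Moreover, if $u_1+u_2\to v$, then $v=v_1+v_2$ with $u_i\to v_i$. So refinement and conicality pass from the free monoid to $N$. Finally, $N$ is the direct limit of the monoids defined by finite parts of its presentation. This proves (a).

For (b), take $x\to x+b$ and $x+a\to x+a+c$ with $b=a+c$. Then $b=\sum b_j$ with $b_j\in\St(p_j)$, which gives the statement on letters. Likewise $c$ is a sum of words from the sets $\St(q)$, for letters $q$ of $x+a$. Each such $q$ lies below some $p_j$, and then $\St(q)\subseteq\St(p_j)$. Thus $a=b-c\in\sum\Lambda_{p_j}$.
\end{proof}

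\section{Lifting of equations}

Throughout this section, $M$ is a conical refinement monoid satisfying (U), (P), and (I). Let $\Mh$ be the absorption monoid with generators $[x]$, for $x\in M$, and relations
\[
[x]=[x]+[a_1]+\dots+[a_k]\qquad\text{whenever } x=x+a_1+\dots+a_k\text{ in }M.
\]
It satisfies (P), by Lemma~\ref{L:Abs} and Proposition~\ref{P:Nec}. Let $\phi\colon\Mh\to M$ be the homomorphism $[x]\mapsto x$. We shall lift the equations among finitely many elements of $M$ along $\phi$. Lemma~\ref{L:Exact} reduces this task to the lifting of inequalities, which is done in Proposition~\ref{P:Bal}.

\begin{lemma}\label{L:Onto}
For $u_1,\dots,u_k\in\Mh$, the map $\phi$ sends $\bigcap_i\delta(u_i)$ onto $\bigcap_i\delta(\phi u_i)$.
\end{lemma}

\begin{proof}
If $a\ll x$ in $M$, then $[a]\ll[x]$. Write each $u_i$ as a word, and let $y\in\bigcap\delta(\phi u_i)$. Applying Lemma~\ref{L:delta}(a) for $i=1,\dots,k$ in turn, write $y=\sum y_t$ so that, for all $t$ and $i$, we have $y_t\ll x$ for some letter $[x]$ of $u_i$. Then $\sum[y_t]$ is the required preimage.
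\end{proof}

The elements $a,b$ in the next proof play the role of the Mayer--Vietoris property of \cite[Section 3]{GPW}.

\begin{lemma}\label{L:Exact}
If $u\le v\le u$ in $\Mh$ and $\phi u=\phi v$, then $u=v$.
\end{lemma}

\begin{proof}
If the statement holds for a given $u$, then
\begin{equation}\label{Eq:gh}
g,h\ll u\ \text{ and }\ \phi(u+g)=\phi(u+h)\quad\Longrightarrow\quad u+g=u+h.
\end{equation}
Indeed, choose $h'$ with $u+h+h'=u$, deduce that $u+g+h'=u$, and add $h$.

We use induction on the length of a word representing $u$. Write $v=u+g$, so that $g\ll u$. Length $0$ follows from conicality, and length $1$ from the defining relations. Otherwise $u=u_1+u_2$ with shorter words, and $g=g_1+g_2$ with $g_i\ll u_i$. Put $x_i=\phi u_i$ and $y_i=\phi(u_i+g_i)$, and refine $x_1+x_2=y_1+y_2$:
\[
x_i=z_{i1}+z_{i2},\qquad y_j=z_{1j}+z_{2j}.
\]
In the cancellative monoid $I(x_i)/\delta(x_i)$ we have $\bar x_i=\bar y_i$, and therefore $\bar z_{12}=\bar z_{21}$. For $i=1$, \eqref{Eq:cong} gives $z_{12}=c+a'$ and $z_{21}=c+b'$ with $a',b'\in\delta(x_1)$. For $i=2$ we cancel $\bar c$, and get $a'=c'+a$ and $b'=c'+b$ with $a,b\in\delta(x_2)$. Thus $a,b\in\delta(x_1)\cap\delta(x_2)$ and $z_{12}+b=z_{21}+a$. It follows that
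\[
y_1+a=x_1+b,\qquad y_2+b=x_2+a.
\]
Lift $a,b$ to $\hat a,\hat b\in\delta(u_1)\cap\delta(u_2)$ by Lemma~\ref{L:Onto}. The induction hypothesis, in the form \eqref{Eq:gh}, gives
\[
u_1+g_1+\hat a=u_1+\hat b,\qquad u_2+g_2+\hat b=u_2+\hat a.
\]
Hence $u+g+\hat a+\hat b=u+\hat a+\hat b$. Adding an element $t$ with $u+\hat a+\hat b+t=u$, we obtain $u+g=u$.
\end{proof}

Fix $x_1,\dots,x_n\in M$. For a tuple $z=(z_1,\dots,z_n)$, we write $\alpha z=\sum\alpha_iz_i$ when $\alpha\in(\ZZ^+)^n$, and $z_B=\sum_{j\in B}z_j$ when $B\subseteq\{1,\dots,n\}$. Let $\Theta$ be the set of pairs $(\alpha,\beta)$ with $\alpha x=\beta x$. Call $u\in\Mh^n$ \emph{balanced} if $\alpha u\le\beta u$ for all $(\alpha,\beta)\in\Theta$. Sums of balanced tuples are balanced.

\begin{proposition}\label{P:Bal}
There is a balanced tuple $u$ with $\phi u_i=x_i$ for all $i$.
\end{proposition}

\begin{proof}
A \emph{partial lifting} is a pair $(u,y)$, with $u$ balanced and $y\in M^n$, such that $x_i=c_i+y_i$ for all $i$, where $c_i=\phi u_i$. For $A\subseteq\{1,\dots,n\}$ put $Z(A)=\bigcap_{i\in A}\delta(c_i)$, with $Z(\varnothing)=M$. For an upward closed family $\cA$ of such sets, put $Z[\cA]=\sum_{A\in\cA}Z(A)$. The partial lifting has \emph{type} $\cA$ if all $y_i\in Z[\cA]$.

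The pair $(0,x)$ has the family of all subsets as a type, and a partial lifting whose type is the empty family has $y=0$. So it suffices to pass from type $\cA$ to type $\cA'=\cA\setminus\{A\}$, where $A$ is minimal in $\cA$. Let $B$ be the complement of $A$. Every member of $\cA'$ meets $B$, and $Z(A)\cap\delta(c_B)=\sum_{j\in B}Z(A\cup\{j\})$. Hence
\begin{equation}\label{Eq:Z}
Z[\cA']=Z[\cA]\cap\delta(c_B).
\end{equation}
The three steps below only increase the $u_i$ and decrease the $y_i$, so they preserve type $\cA$. By \eqref{Eq:Z}, our goal is to achieve $y_i\ll c_B$ for all $i$.

If $Z(A)\subseteq\delta(c_B)$, this already holds. Assume otherwise. Then, for each $(\alpha,\beta)\in\Theta$,
\begin{equation}\label{Eq:dich}
\text{the supports of $\alpha$ and $\beta$ both meet $A$, or both lie in $B$.}
\end{equation}
For if only the support of $\alpha$ met $A$, we would have $Z(A)\subseteq\delta(\alpha c)\subseteq\delta(\beta c)\subseteq\delta(c_B)$.

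\smallskip
\emph{Step 1: the indices in $A$.} For $i\in A$, write $y_i=t_i+y_i'$ with $t_i\in Z(A)$ and $y_i'\in Z[\cA']$. Lift $t_i$ to $\hat t_i\ll u_i$, and replace $(u_i,y_i)$ by $(u_i+\hat t_i,y_i')$. Since $u_i\le u_i+\hat t_i\le u_i$, the tuple stays balanced. Now $y_i\ll c_B$ for $i\in A$.

\smallskip
\emph{Step 2: we arrange that $y_j\ll x_B$ for $j\in B$.} Put $K=\delta(x_B)$ and $D=I(x_B)/K$. By Lemma~\ref{L:delta}(b), we can apply \eqref{Eq:Shen} to the elements $\bar y_j\in D$, for $j\in B$. We get $\bar y_j=\sum_ln_{jl}\bar q_l$, and we discard any $l$ for which all $n_{jl}$ vanish.

The representatives $q_l$ can be chosen so that
\begin{equation}\label{Eq:reps}
y_j=\sum_ln_{jl}q_l+y_j'\quad\text{with }y_j'\in K,\qquad\text{and}\qquad q_l\in Z(A).
\end{equation}
To see this, write $w\preceq w'$ if $w'\in w+K$. By \eqref{Eq:cong}, finitely many elements with the same class in $D$ have a common $\preceq$-lower bound. Take $w_j\preceq y_j$ with $w_j\preceq\sum_ln_{jl}q_l$. By refinement, $w_j$ is a sum of $\sum_ln_{jl}$ terms, each $\preceq$ the corresponding $q_l$. Replacing $q_l$ by a common lower bound of all its terms gives the first part of \eqref{Eq:reps}. Now each $q_l$ lies below some $y_j\in Z(A)+K$. So $q_l\in Z(A)+K$, and we move its summand in $K$ into the $y_j'$.

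Lift $q_l$ to $\hat q_l\in\bigcap_{i\in A}\delta(u_i)$. Put $u_j'=u_j+\sum_ln_{jl}\hat q_l$ for $j\in B$, and $u_i'=u_i$ for $i\in A$. To check that $u'$ is balanced, let $(\alpha,\beta)\in\Theta$ and use \eqref{Eq:dich}. If both supports meet $A$, then all $\hat q_l\ll\alpha u$, so $\alpha u'\le\alpha u\le\beta u\le\beta u'$. If both lie in $B$, then $\alpha\bar c\le\beta\bar c\le\alpha\bar c$ in $D$. Hence $\alpha\bar c=\beta\bar c$, and cancellation gives $\alpha\bar y=\beta\bar y$. By \eqref{Eq:Shen}, the same element has been added to $\alpha u$ and to $\beta u$. We may therefore replace $(u_j,y_j)$ by $(u_j',y_j')$ for $j\in B$.

\smallskip
\emph{Step 3: the idempotent part.} We now have $y_B\ll x_B=y_B+c_B$. By (P), $2y_B\le y_B+d$ with $d\ll c_B$. By (I), $y_B\le e+d$ for some idempotent $e\le y_B$.

For an idempotent $f$, let $S(f)=\{i\mid f\le x_i\}$. Call $f$ \emph{good} if, for all $(\alpha,\beta)\in\Theta$, the set $S(f)$ meets the support of $\beta$ whenever it meets that of $\alpha$. If this fails for $(\alpha,\beta)$, then $f\le\beta x$, and Lemma~\ref{L:delta}(c) writes $f$ as a sum of idempotents $f'$ with $S(f')\supsetneq S(f)$. (The sum is empty if $\beta=0$.) Thus every idempotent is a sum of good ones. Since $e\le x_B$, the same lemma gives $e=\sum_me_m$, where each $e_m$ is good and $S(e_m)$ meets $B$.

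Let $w_i$ be the sum of those $[e_m]$ with $i\in S(e_m)$. The $[e_m]$ are idempotent, so $\alpha w=\beta w$ for all $(\alpha,\beta)\in\Theta$. Also $x_i+\phi w_i=x_i$. Hence $(u+w,y)$ is a partial lifting. As $e\ll\phi w_B$, we have $y_B\le e+d\ll\phi(u_B+w_B)$, which was the goal.
\end{proof}

\section{Characterization of the direct limits}

We can now prove the main result.

\begin{theorem}\label{T:Main}
An abelian monoid $M$ is a direct limit of finitely generated refinement monoids if and only if it is a refinement monoid satisfying \textup{(U)}, \textup{(P)}, and \textup{(I)}. If, moreover, $M$ is conical, then it is a direct limit of finitely presented absorption monoids.
\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{P:Nec}. For the converse, let $\psi\colon H\to M$ be a homomorphism, where $H$ is generated by $h_1,\dots,h_n$.

Suppose first that $M$ is conical. Apply Proposition~\ref{P:Bal} to $x_i=\psi(h_i)$. By Lemma~\ref{L:Exact}, the resulting tuple satisfies $\alpha u=\beta u$ for all $(\alpha,\beta)\in\Theta$. So $h_i\mapsto u_i$ defines a homomorphism $H\to\Mh$ lifting $\psi$. This factors through a finitely presented absorption monoid, because $\Mh$ is a direct limit of such monoids. Now apply Lemma~\ref{L:Crit}.

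In general, $\nz{M}$ is a conical refinement monoid, and it inherits (U), (P), and (I) from $M$. So $\nz{H}\to\nz{M}$ factors through a finitely generated refinement monoid $N$. The old zero of $H$ maps to an idempotent $e\in N$. Then $\psi$ factors through $N+e$, which is a finitely generated refinement monoid with zero element $e$.
\end{proof}

\begin{example}\label{E:wild}
Condition (I) cannot be omitted. Let $S=\langle s_1,s_2,\dots\mid s_n=s_n+s_{n+1}\rangle$, whose nonzero elements are the distinct elements $ks_n$ with $k,n\in\NN$. Then $\{0,\infty\}\times S$ is an absorption monoid, so it has refinement, (U), and (P). Let $M$ be the submonoid obtained by deleting $(\infty,0)$.

Any element of $M$ above $(\infty,0)$ is unchanged by adding $(\infty,s_n)$ for large $n$. So wherever $(\infty,0)$ occurs as a difference of elements of $M$, as an entry in a refinement, or as the element $d$ of (P), it can be replaced by $(\infty,s_n)$. Thus $M$ is a conical refinement monoid satisfying (U) and (P). However, its only idempotent is $0$, and the elements $a=(\infty,s_1)$ and $b=(0,s_1)$ satisfy $2a=a+b$ and $a\nleq b$.
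\end{example}

To restrict the building blocks, we use one further condition:
\begin{itemize}
\item[(C)] If $a+c=b+c$, then $a+e=b+e$ for some idempotent $e\le c$.
\end{itemize}
It implies (P). It also implies (I), as one sees by applying it to $(a+t)+a=b+a$. Both (U) and (C) hold in every regular monoid.

\begin{theorem}\label{T:Graph}
For an abelian monoid $M$, the following are equivalent.
\begin{itemize}
\item[(a)] $M$ is a conical refinement monoid satisfying \textup{(U)} and \textup{(C)}.
\item[(b)] $M$ is a direct limit of monoids of finite graphs with Condition \textup{(K)}.
\item[(c)] $M$ is a direct limit of monoids of graphs with Condition \textup{(K)}.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b): By Theorem~\ref{T:Main} and Lemma~\ref{L:Crit}, it suffices to factor a homomorphism $\psi\colon N\to M$, where $N$ is a finitely presented absorption monoid. List the relations at a generator $p$ as $p=p+a_{p,k}$ for $0\le k\le m_p$, with $a_{p,0}=0$. Applying (C) to each of them and adding the idempotents obtained, we find an idempotent $e_p\le\psi(p)$ with $e_p+\psi(a_{p,k})=e_p$ for all $k$.

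Let $E$ have a sink $p^\circ$ and vertices $p_0,\dots,p_{m_p}$ for each $p$. Put $\bar p=\sum_kp_k$ and $\rho(p)=p^\circ+\bar p$, extend $\rho$ to words, and choose the edges so that
\[
\br(p_k)=p_k+\bar p+\rho(a_{p,k}).
\]
Each $p_k$ has at least two loops, so $E$ satisfies (K). In $M(E)$, the relation at $p_0$ makes $\bar p$ idempotent, and the relation at $p_k$ then gives $\bar p+\rho(a_{p,k})=\bar p$. So $\rho$ induces a homomorphism $N\to M(E)$. The rules $p^\circ\mapsto\psi(p)$ and $p_k\mapsto e_p$ define a homomorphism $M(E)\to M$, and the composite is $\psi$.

(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a): We need only verify (C) in $M(E)$, where $E$ satisfies (K). Refining $a+c=b+c$ gives $a=z+a'$, $b=z+b'$, and $c=a'+c'=b'+c'$. Represent $a',b',c'$ by words $\alpha,\beta,\gamma$. A chain of relations leading from $\alpha+\gamma$ to $\beta+\gamma$ yields
\[
\alpha-\beta=\sum_vn_v\bigl(v-\br(v)\bigr),
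\]
a finite sum over vertices $v\le c$, with nonzero integers $n_v$. Those $v$ in the sum that lie on cycles are regular, so there is an idempotent $e\le c$ above all of them. Let $H$ be the set of vertices reachable from them; then $w\le e$ for all $w\in H$.

If the sum involves vertices outside $H$, then one of these, $v$, receives no edge from any vertex in the sum. So $v$ occurs at least $|n_v|$ times in $\alpha$ (if $n_v>0$) or in $\beta$ (if $n_v<0$). Replacing $|n_v|$ of these occurrences by $\br(v)$ removes $v$ from the sum. Eventually only vertices of $H$ remain. Then $a'+t=b'+t$ with $t=\sum|n_v|v\le e$, and hence $a+e=b+e$.
\end{proof}

\begin{theorem}\label{T:Cyclic}
An abelian monoid $M$ is a direct limit of finite direct sums of monoids of the forms $\ZZ^+$ and $\nz{(\ZZ/n\ZZ)}$ if and only if
\begin{itemize}
\item[(a)] $M$ is a conical refinement monoid satisfying \textup{(U)} and \textup{(C)}.
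\item[(b)] Every element lying below an idempotent is strongly periodic.
\item[(c)] For idempotents $e\le f$, the map $x\mapsto x+f$ embeds $G_M[e]$ as a pure subgroup of $G_M[f]$.
\end{itemize}
If the block $\nz{\ZZ}$ is also allowed, the same holds with ``regular'' in place of ``strongly periodic''.
\end{theorem}

\begin{proof}
The conditions hold in the blocks, and they pass to finite direct sums and direct limits.

Conversely, let $J$ be the o-ideal of elements lying below idempotents. It is a strongly periodic conical refinement monoid satisfying (c). By \cite[Theorem 6.4]{GPW}, such a monoid is a direct limit of finite direct sums of monoids $\nz{(\ZZ/n\ZZ)}$. A homomorphism from a finitely generated monoid to $M$ factors through $M(E)$, with $E$ as constructed in the preceding proof. Deleting the isolated vertices of $E$ leaves a graph $E_0$ with $M(E)=(\ZZ^+)^k\oplus M(E_0)$. Each vertex of $E_0$ lies below some $p_k$, so $M(E_0)$ is mapped into $J$. This map factors through a finite direct sum of monoids $\nz{(\ZZ/n\ZZ)}$, and Lemma~\ref{L:Crit} applies. For the last statement, use \cite[Theorem 6.6]{PW}, which is the cited theorem with the same two changes.
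\end{proof}

\section{Graph limits}\label{S:Cstar}

By a \emph{graph limit} we mean the C* inductive limit of a sequence of algebras, each stably isomorphic to $C^*(E)$ for some graph $E$ with Condition (K). That condition is equivalent to $C^*(E)$ having real rank zero \cite{HS}, and allowing vertices that emit infinitely many edges does not enlarge the class \cite{DT}. Graph limits are separable and nuclear, and have real rank zero. They include the AF algebras and the Cuntz limits of \cite{GPW}. The following standard observation is the analogue of \cite[Lemma 7.1]{GPW}.

\begin{lemma}\label{L:CK}
Let $E$ be a finite graph and $B$ a C*-algebra. Every homomorphism $f\colon M(E)\to V(B)$ is induced by a $*$-homomorphism $C^*(E)\to M_m(B)$, for some $m$.
\end{lemma}

\begin{proof}
Choose pairwise orthogonal projections $P_v\in M_m(B)$ of class $f(v)$. If $v$ is not a sink, the equation $f(v)=f(\br(v))$ splits $P_v$ into orthogonal subprojections, one for each edge leaving $v$, and equivalent to the projection at the range of that edge. The partial isometries giving these equivalences form, with the $P_v$, a Cuntz--Krieger $E$-family.
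\end{proof}

\begin{theorem}\label{T:Cstar}
Let $M$ be an abelian monoid.
\begin{itemize}
\item[(a)] $M\cong V(A)$ for a graph limit $A$ if and only if $M$ is a countable conical refinement monoid satisfying \textup{(U)} and \textup{(C)}.
\item[(b)] $M\cong V(A)$ for an inductive limit $A$ of a sequence of finite direct products of matrix algebras over $\mathbb{C}$ and over Cuntz algebras $\cO_n$, with $2\le n<\infty$, if and only if $M$ is countable and satisfies \textup{(a)--(c)} of Theorem~\textup{\ref{T:Cyclic}}.
\end{itemize}
In both cases, if $I(u)=M$, then $A$ can be chosen unital with $[1_A]$ corresponding to $u$.
\end{theorem}

\begin{proof}
Necessity follows from Theorems~\ref{T:Graph} and~\ref{T:Cyclic}, since $V$ preserves inductive limits. Conversely, these theorems give $M=\varinjlim M(E_k)$ for a sequence of finite graphs with (K). In case (b), each $E_k$ is a disjoint union of one-vertex graphs with no loop or with $n\ge2$ loops, whose algebras are $\mathbb{C}$ and $\cO_n$. By Lemma~\ref{L:CK}, the connecting maps are induced by maps $M_{d_k}(C^*(E_k))\to M_{d_{k+1}}(C^*(E_{k+1}))$ for suitable $d_k$. The inductive limit $A$ has $V(A)\cong M$.

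Given $u$, represent it by a projection $p$ in a matrix algebra over one of the terms, and take the corners determined by $p$ and its images. Their limit is unital and has the monoid $I(u)=M$. Each corner is stably isomorphic to the algebra of a hereditary subgraph of $E_k$ \cite[Theorem 4.1]{BPRS}. In case (b), it is again a finite product of matrix algebras over $\mathbb{C}$ and Cuntz algebras.
\end{proof}

\begin{corollary}
Every countable regular conical refinement monoid is $V(A)$ for a separable nuclear C*-algebra $A$ of real rank zero whose nonzero projections are all properly infinite.
\end{corollary}

For primely generated monoids this is proved in \cite{ABCPV}. The corollary can also be assembled from \cite{PWu}, \cite{AP2}, and Lemma~\ref{L:CK}.

\section{Regular rings}

Our aim is to attach regular algebras to absorption monoids in such a way that every homomorphism lifts. Modules are right modules. For universal localization we refer to \cite[Chapter 4]{Sch}.

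\subsection*{A localization}
The following construction is that of Ara, Goodearl, and Pardo \cite{AGP} and Ara and Brustenga \cite{AB}, with a regular algebra in place of their semisimple base ring. The second half of the proof adapts their method.

\begin{proposition}\label{P:Loc}
Let $T$ be a unital regular algebra over a field $L$. Let $s_i,a_i\in T$ be finitely many idempotents with $s_iTs_i=Ls_i\ne0$ and $s_iTs_j=0$ for $i\ne j$. Let $T_1$ be the $L$-algebra obtained by freely adjoining to $T$ elements $e_i=s_ie_ia_i$, and let $\eps\colon T_1\to T$ be the retraction with $\eps(e_i)=0$. Let $\Sigma$ consist of the square matrices over $T_1$ whose images under $\eps$ are invertible.

Then the universal localization $Q$ of $T_1$ at $\Sigma$ and at the maps $e_i\colon a_iT_1\to s_iT_1$ is regular, and $V(Q)$ is the quotient $\overline V$ of $V(T)$ by the relations $[s_i]=[a_i]$.
\end{proposition}

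\begin{proof}
\emph{Regularity and surjectivity.} It suffices to show that every finitely presented $Q$-module $Y$ is induced from a finitely generated projective $T$-module. By \cite[Chapter 4]{Sch}, $Y$ is induced from a finitely presented $T_1$-module. Whenever a relation of this module contains a product $wte_i$, with $w$ a generator and $t\in T$, introduce a new generator $w'=w'a_i$ and the relation $w'=wte_i$. After finitely many steps, the original relations are $T$-linear. Thus
\[
Y\cong\coker\bigl(\alpha-\beta\be\colon\ba\otimes Q\to Z\otimes Q\bigr),
\]
where $\ba=\bigoplus_{k=1}^na_{i_k}T$, $\bs=\bigoplus_{k=1}^ns_{i_k}T$, and $\be=\diag(e_{i_k})$, the $T$-module $Z$ is finitely presented and hence projective, and $\alpha\colon\ba\to Z$, $\beta\colon\bs\to Z$ are $T$-linear. We use induction on $n$.

If $\beta(\bs)\subseteq\alpha(\ba)$, then $\beta=\alpha h$ for some $h$. Since $1-h\be$ is invertible over $Q$, we get $Y\cong(\coker\alpha)\otimes Q$.

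Otherwise, as the modules $s_iT$ are simple, the image of $\bs$ in the projective module $\coker\alpha$ is a nonzero semisimple direct summand. So there is a map $\theta\colon Z\to s_iT$ with $\theta\alpha=0$ and $\theta\beta\ne0$. The map $\theta\beta$ is a row of scalars, supported on the positions $k$ with $i_k=i$. Scalar changes of basis in those positions commute with $\be$, so we may assume that $i_n=i$ and that $\theta\beta$ is the last coordinate projection. With respect to $Z=\ker\theta\oplus\beta(s_{i_n}T)$,
\[
\alpha-\beta\be=\begin{pmatrix}\alpha'-\beta'\be'&*\\0&-e_i\end{pmatrix}.
\]
Since $e_i$ is invertible, $Y\cong\coker(\alpha'-\beta'\be')$, and induction applies.

\smallskip
\emph{Injectivity.} Let $P$ be the localization of $T_1$ at $\Sigma$ alone; the map $\eps$ extends to $P$. Each $y\in P$ has the form $BS^{-1}C$, with $S\in\Sigma$ and with a row $B$ and a column $C$ over $T_1$. If $\eps(y)=0$, then $S-CB\in\Sigma$, so $1-y$ is invertible. Thus $\ker\eps$ lies in the Jacobson radical, and $V(P)\cong V(T)$. In particular, each finitely generated projective $P$-module $U$ has a class $[U]\in\overline V$.

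The subring $T+\sum_jTe_jP$ contains the entries of
\[
S^{-1}=\eps(S)^{-1}+\eps(S)^{-1}\bigl(\eps(S)-S\bigr)S^{-1}\qquad(S\in\Sigma),
\]
so it equals $P$. Hence $\ker\eps=\sum_jTe_jP$ and $s_i\ker\eps=e_iP$. It follows that $S_i=s_iP/e_iP\cong s_iT$ is a simple $P$-module with projective cover $s_iP$.

Next, $e_i\colon a_iP\to s_iP$ is injective. Indeed, the rules
\[
t\mapsto\begin{pmatrix}t&0\\0&t\end{pmatrix}\quad(t\in T),\qquad
e_i\mapsto\begin{pmatrix}0&s_i\otimes a_i\\0&e_i\end{pmatrix}
\]
define a homomorphism from $T_1$ to the triangular algebra with diagonal $T$, $P$ and corner $\bigoplus_iTs_i\otimes_La_iP$. It inverts $\Sigma$, so it extends to $P$, and the corner entry of the image of $e_iy$ is $s_i\otimes a_iy$.

Call a submodule $U'\subseteq U$ \emph{cofinite} if $U/U'$ has finite length, with composition factors among the $S_i$. If $U/U'\cong S_i$, the projective cover gives $U\cong s_iP\oplus U''$, with $U'$ corresponding to $e_iP\oplus U''$. By induction, every cofinite $U'$ is finitely generated projective, satisfies $[U']=[U]$, and has an inclusion map that becomes invertible once the $e_i$ do. Cofiniteness is transitive and is preserved by finite intersections and inverse images. So the cofinite inclusions admit a calculus of right fractions. Inverting them is equivalent to inverting the $e_i$, and therefore
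\[
\Hom_Q(U\otimes Q,U_1\otimes Q)=\varinjlim_{U'\subseteq U\text{ cofinite}}\Hom_P(U',U_1).
\]

Suppose that $f\colon U'\to U_1$ represents an isomorphism. It has a right inverse on a cofinite submodule, so $f(U')$ is cofinite in $U_1$, and $U'\cong f(U')\oplus\ker f$. Since $(\ker f)\otimes Q=0$, the zero submodule is cofinite in $\ker f$, whence $[\ker f]=0$. Thus $[U]=[U']=[f(U')]=[U_1]$.
\end{proof}

\subsection*{Toeplitz algebras}
As in \cite{Ara,ABP}, the relations $p=p+a$ will come from indices of Toeplitz operators. We use a single variable for each $p$, distinguish the relations by points of the affine line, and allow indices of both signs.

For a field $L$, let $F=L(z)=W^+\oplus W^-$, where $W^+=L[z]_{(z)}$ and $W^-=z^{-1}L[z^{-1}]$. Let $\pi^\pm$ be the two projections. The form $\Res_0(gh)$ on $F$ vanishes on each of $W^\pm$ and puts them in nondegenerate duality. Let $\cF$ be the span of the operators $w\mapsto g\Res_0(hw)$, for $g,h\in F$. It is stable under composition on either side with $\pi^\pm$ and with multiplications by elements of $F$. The elements $g\in F$ with $[\pi^+,g]\in\cF$ form a subfield containing $L$ and $z$, so they exhaust $F$. Hence
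\[
B(L)=F\pi^++F\pi^-+\cF
\]
is an algebra of operators on $F$. An element of $B(L)$ is determined by its values on the powers of $z$. For a field extension $L'\supseteq L$, each element of $B(L)$ therefore has a unique extension in $B(L')$, given by the same formula, and this defines a homomorphism $B(L)\to B(L')$.

For $g\in GL_n(F)$, the operator $\pi^\pm g\pi^\pm$ on $(W^\pm)^n$ has finite-dimensional kernel and cokernel, and its index $\dim\ker-\dim\coker$ is
\begin{equation}\label{Eq:index}
\mp\ord_0\det g.
\end{equation}
Indeed, both quantities are homomorphisms on $GL_n(F)$, and they agree on $GL_n(W^+)$ and on $\diag(z,1,\dots,1)$, which generate that group.

Let $N$ be a finitely presented absorption monoid with generating set $X$. After adding redundant relations, we shall always assume that, whenever $q\ll p$ with $p,q\in X$, the letter $q$ occurs in $a$ for some defining relation $p=p+a$.

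\begin{definition}
A \emph{labelled graph} $\Gamma$ over $(N,L)$ is a finite set of edges $\sigma\colon p_\sigma\to q_\sigma$ between elements of $X$, with $q_\sigma\ll p_\sigma$, each having a sign $\sgn\sigma$ and a label $\lambda_\sigma\in L$. Writing
\[
\iota(p,\lambda)=\sum_{p_\sigma=p,\ \lambda_\sigma=\lambda}\sgn(\sigma)\,q_\sigma\in\ZZ^X,
\]
we require the following.
\begin{itemize}
\item[(i)] $\iota(p,\lambda)\in\Lambda_p$ for all $p$ and $\lambda$.
\item[(ii)] For each defining relation $p=p+a$, there is $\lambda$ such that $\iota(p,\lambda)=a$ and all edges from $p$ with label $\lambda$ are positive.
\end{itemize}
\end{definition}

If $L$ is infinite, we obtain an example by giving each defining relation its own label.

Given $\Gamma$, let $W_\sigma=W^\pm$ and $\pi_\sigma=\pi^\pm$ according to the sign of $\sigma$. Put $W_q=\bigoplus_{q_\sigma=q}W_\sigma$ and $W=\bigoplus_qW_q$. Let $\cK_q$ consist of the operators on $W_q$ with matrix entries in $\pi_\sigma\cF\pi_{\sigma'}$, and let $\cK=\bigoplus_q\cK_q$. Each nonzero $\cK_q$ is the algebra of finite rank operators of a dual pair, hence a directed union of full matrix algebras over $L$. For $g=(g_p)\in F^X$, put
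\[
D(g)=\bigoplus_\sigma\pi_\sigma\,g_{p_\sigma}(z+\lambda_\sigma)\,\pi_\sigma.
\]
Then $D(g)D(h)-D(gh)\in\cK$, and so
\[
T=\{(g,D(g)+k)\mid g\in F^X,\ k\in\cK\}\subseteq F^X\times\End_L(W)
\]
is an $L$-algebra with $T/\cK=F^X$. Being an extension of regular rings, it is regular.

Let $1_p=(g,D(g))$, where $g$ is the $p$-th coordinate idempotent of $F^X$. For each $q$ with $W_q\ne0$, choose a rank one idempotent $s_q\in\cK_q$. We define $Q(\Gamma)$ to be the regular algebra that Proposition~\ref{P:Loc} attaches to $T$ and the pairs $s_q$, $a_q=1_q$.

\begin{lemma}\label{L:VQ}
The rule $p\mapsto[1_p]$ defines an isomorphism $N\to V(Q(\Gamma))$.
\end{lemma}

\begin{proof}
For words $x=\sum x_pp$ and $b=\sum b_qq$, put $\one(x)=\sum x_p[1_p]$ and $\bs(b)=\sum b_q[s_q]$ in $V(T)$, the latter when the $s_q$ involved exist. A finitely generated projective module $U$ with $U=U\cK$ has class $\bs(b)$, where $b_q=\dim_L U\otimes_TW_q$.

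Take a defining relation $p=p+a$, and $\lambda$ as in (ii). The element of $1_pT1_p$ given by $g_p=z-\lambda$ is invertible modulo $\cK$. It acts bijectively on $W_\sigma$ when $p_\sigma=p$ and $\lambda_\sigma\ne\lambda$, and injectively with one-dimensional cokernel when $p_\sigma=p$ and $\lambda_\sigma=\lambda$. Hence
\begin{equation}\label{Eq:rel}
[1_p]=[1_p]+\bs(a).
\end{equation}
So $p\mapsto[1_p]$ defines a homomorphism from $N$ to $\overline V=V(Q(\Gamma))$.

Let $\xi\in V(T)$. Since $V(T/\cK)=V(T)/V(\cK)$ \cite[Proposition 1.4]{AGOP}, \eqref{Eq:cong} gives $\xi+\bs(c)=\one(x)+\bs(b)$ with $\bs(c)\le\one(x)$. Each letter of $c$ is then the range of an edge from a letter of $x$. By \eqref{Eq:rel} and our assumption on the presentation, $\one(x)=\one(x)+\bs(c)+\bs(c')$ for some word $c'$. The classes $[s_q]$ are irreducible, so they cancel in $V(T)$ \cite[Lemma 1.1]{AG}. Thus $\xi=\one(x)+\bs(b+c')$. In particular, $N\to\overline V$ is surjective.

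It remains to show that $\one(x)+\bs(b)\mapsto x+b$ is a well-defined map $V(T)\to N$, for it then induces a left inverse $\overline V\to N$. The word $x$ is determined modulo $\cK$. So consider an isomorphism of modules witnessing $\one(x)+\bs(b)=\one(x)+\bs(c)$. Modulo $\cK$, it is given by matrices $g_p\in GL_{x_p}(F)$. Tensor it with $W_q$. Its corner on the summand of class $\one(x)$ then has index $c_q-b_q$, and differs by an operator of finite rank from $\bigoplus_{q_\sigma=q}\pi_\sigma g_{p_\sigma}(z+\lambda_\sigma)\pi_\sigma$. By \eqref{Eq:index} and (i),
\[
b-c=\sum_{x_p>0}\ \sum_\lambda(\ord_\lambda\det g_p)\,\iota(p,\lambda)\ \in\sum_{x_p>0}\Lambda_p.
\]
Therefore $x+b=x+c$ in $N$.
\end{proof}

\subsection*{Lifting of homomorphisms}
Negative edges are needed because a sum can absorb more than its terms do. For instance, $p_1=p_1+2a$ and $p_2=p_2+3a$ imply $p_1+p_2=p_1+p_2+a$, by way of $a=3a-2a$.

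\begin{proposition}\label{P:Lift}
Let $f\colon N\to N'$ be a homomorphism of finitely presented absorption monoids, and let $\Gamma$ be a labelled graph over $(N,L)$. Then there are a field $L'\supseteq L$, a labelled graph $\Gamma'$ over $(N',L')$, and a not necessarily unital $L$-algebra homomorphism $Q(\Gamma)\to M_m(Q(\Gamma'))$ that induces $f$.
\end{proposition}

\begin{proof}
Choose words $f(p)=\sum_{j\in J(p)}p_j'$ in the generators of $N'$, with disjoint index sets $J(p)$, and let $J=\bigcup_pJ(p)$. These words extend $f$ to the free abelian groups. Form $L'$ by adjoining to $L$ independent variables $\tau_j$, for $j\in J$, and one more variable $\mu$ for each defining relation of $N'$. The graph $\Gamma'$ has three kinds of edges.

(1) Let $\sigma\colon p\to q$ be an edge of $\Gamma$, and let $k\in J(q)$. By Lemma~\ref{L:Abs}(b), we can choose $j\in J(p)$ with $p_k'\ll p_j'$. Take an edge $(\sigma,k)\colon p_j'\to p_k'$ with the sign of $\sigma$ and the label $\lambda_\sigma+\tau_j$.

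(2) Let $\lambda$ be the label of an edge from $p$. By (i) and Lemma~\ref{L:Abs}(b), we have $f(\iota(p,\lambda))=\sum_{j\in J(p)}r_j$ with $r_j\in\Lambda_{p_j'}$. Let $d_j$ be the signed sum of the ranges of the edges from (1) with label $\lambda+\tau_j$. Both $r_j$ and $d_j$ involve only generators $\ll p_j'$. Take further edges from $p_j'$, with label $\lambda+\tau_j$, whose ranges have signed sum $r_j-d_j$. Since $\sum_j(r_j-d_j)=0$, the further edges belonging to $(p,\lambda)$ can be grouped in pairs, each consisting of a positive and a negative edge with the same range.

(3) For each defining relation $p'=p'+a$ of $N'$, take positive edges from $p'$ to the letters of $a$, with multiplicity, labelled by its variable $\mu$.

The labels $\lambda+\tau_j$ and $\mu$ are all distinct, so $\Gamma'$ satisfies (i) and (ii). Let $T'$ be its Toeplitz algebra, and put $T''=\End_{T'}\bigl(\bigoplus_{j\in J}1_{p_j'}T'\bigr)$. The operator parts of the elements of $T''$ act on $\bigoplus W'_{\sigma'}$, the sum being over the pairs $(j,\sigma')$ such that $\sigma'$ starts at $p_j'$.

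We define $\Phi\colon T\to T''$ as follows. For $(g,A)\in T$, the first component of $\Phi(g,A)$ is the diagonal matrix with entry $g_p(z-\tau_j)$ at $j\in J(p)$. Its operator part must then agree, modulo matrices over $\cK'$, with the operator that acts on the summand $(j,\sigma')$ as
\begin{equation}\label{Eq:symbol}
\pi_{\sigma'}\,g_p(z+\lambda_{\sigma'}-\tau_j)\,\pi_{\sigma'}.
\end{equation}
The summands fall into three groups.
\begin{itemize}
\item The edge $\sigma'$ is of kind (1), and its label involves $\tau_j$. For fixed $k\in J(q)$, the summands with $\sigma'=(\sigma,k)$ form the analogue of $W_q$ over $L'$, and all these edges end at $p_k'$. On them, let $(g,A)$ act by applying $B(L)\to B(L')$ to the entries of $A|_{W_q}$.
\item The edge $\sigma'$ is of kind (2), and its label is $\lambda+\tau_j$. The two summands of a pair add up to $L'(z)$. On this space, let $(g,A)$ act as multiplication by $g_p(z+\lambda)$. The off-diagonal entries lie in $\cF'$, and they join edges with the same range.
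\item In all other cases, $\lambda_{\sigma'}-\tau_j$ is transcendental over $L$. So $g_p(z+\lambda_{\sigma'}-\tau_j)$ has no pole at $0$. Thus \eqref{Eq:symbol} is multiplicative in $g$, being ordinary multiplication on ${W'}^+$ or on $L'(z)/{W'}^+$. Let $(g,A)$ act by \eqref{Eq:symbol}.
\end{itemize}
Each of these actions is an $L$-algebra representation of $T$ and agrees with \eqref{Eq:symbol} as required. So $\Phi$ is a unital $L$-algebra homomorphism.

The idempotent $\Phi(1_q)$ is the projection onto $\bigoplus_{k\in J(q)}1_{p_k'}T'$. The idempotent $\Phi(s_q)$ has rank one on the copy of $W_q$ belonging to each $k\in J(q)$, and vanishes elsewhere. So its image is isomorphic to $\bigoplus_{k\in J(q)}s_{p_k'}T'$. Send $e_q$ to $\diag(e_{p_k'})_{k\in J(q)}$, composed with such an isomorphism. This extends $\Phi$ to a homomorphism from $T_1$ to a corner of $M_m(T_1')$, where $m=|J|$. The extension commutes with the retractions $\eps$, so it makes $\Sigma$ invertible over $Q(\Gamma')$. It also makes each $e_q$ invertible. Hence it extends to $Q(\Gamma)$. The induced map on $V$ sends $[1_p]$ to $\sum_{j\in J(p)}[1_{p_j'}]$, and so it is $f$ by Lemma~\ref{L:VQ}.
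\end{proof}

\begin{theorem}\label{T:Real}
Let $M$ be a countable conical refinement monoid which is tame or, equivalently, satisfies \textup{(U)}, \textup{(P)}, and \textup{(I)}. For every field $K$, there is a von Neumann regular $K$-algebra $R$ with $V(R)\cong M$. If $I(u)=M$, then $R$ can be chosen unital with $[1_R]$ corresponding to $u$.
\end{theorem}

\begin{proof}
By Theorem~\ref{T:Main}, $M$ is the direct limit of a sequence of finitely presented absorption monoids $N_k$. Start with a labelled graph $\Gamma_1$ over $(N_1,K(t))$ and apply Proposition~\ref{P:Lift} repeatedly. We obtain $K$-algebra homomorphisms $M_{d_k}(Q(\Gamma_k))\to M_{d_{k+1}}(Q(\Gamma_{k+1}))$ inducing the connecting maps. Their direct limit $R$ is regular, and $V(R)\cong\varinjlim N_k=M$. For the last statement, pass to the corner of a matrix algebra over $R$ determined by an idempotent of class $u$.
\end{proof}

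\begin{corollary}
Every countable regular conical refinement monoid, and every countable primely generated conical refinement monoid, is $V(R)$ for a von Neumann regular algebra $R$ over any prescribed field.
\end{corollary}

\begin{proof}
Regular monoids satisfy (U) and (C). Primely generated conical refinement monoids are tame by \cite[Theorem 0.1]{AP1}.
\end{proof}

\end{document}
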